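# Supertrace functions are Jacobi invariant when the Zhu algebra is finite dimensional

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**1.1.** Let $V$ be a vertex operator algebra of central charge $c_V$. A positive energy module $M$ determines a functional $v\mapsto \operatorname{tr}_M o(v)q^{L_0-c_V/24}$, which is a conformal block on the elliptic curve $\mathbb C^*/q^{\mathbb Z}$. Zhu [Z] proved, under two hypotheses, that these functionals converge and span an $SL(2,\mathbb Z)$-invariant space. The first is $C_2$-cofiniteness, the finite dimensionality of $R_V=V/C_2(V)$, which supplies differential equations of finite order. The second is rationality, which makes the Zhu algebra $A(V)$ finite dimensional and semisimple, so that the solutions can be recognised as traces.

Heluani and van Ekeren [HE] proved a supersymmetric version. For a topologically twisted $N=2$ vertex algebra of central charge $\mathsf C$ they consider
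$$\operatorname{str}_M o(v)\,q^{L_0}y^{J_0+\mathsf C/6},\qquad q=e^{2\pi i\tau},\quad y=e^{2\pi i\alpha}.$$
They show that these are conformal blocks on elliptic supercurves, flat for a connection equivariant under the Jacobi group $SL(2,\mathbb Z)\ltimes\mathbb Z^2$. For $C_2$-cofinite $V$ they prove convergence when $\alpha\notin\mathbb Z+\mathbb Z\tau$. When $V$ is also rational they obtain, using [KM], the Jacobi invariance of the span.

**1.2.** Each hypothesis has been weakened elsewhere. For $C_2$-cofinite $V$ and $\alpha=0$, Miyamoto [M] removed rationality by adjoining pseudo-traces. Gui and Zhang [GZ] identified the resulting blocks with symmetric functions on the endomorphism algebra of a projective generator; see also [St]. In the other direction, Arakawa and Kawasetsu [AK] found differential equations for quasi-lisse algebras, whose genus one coinvariants are studied further in [SYZ].

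The result closest to ours is due to Arakawa, van Ekeren and Li [AEL], following [AE]. For a vertex algebra with a current $J$ they introduce *stable modules* and the *stable Zhu algebra* $A^+$, a subquotient of $A(V)$. Let $R^+$ be the quotient of $R_V$ by the ideal generated by the charged elements. They prove convergence and Jacobi invariance of trace functions when $\operatorname{Spec}R^+$ has finitely many symplectic leaves and $A^+$ is semisimple.

All these results impose a finiteness condition on $R_V$ or on a quotient of it. Zhu's conjecture that rationality implies $C_2$-cofiniteness has, as far as we know, been proved only for special classes; see [SY].

**1.3.** We prove Jacobi invariance with no such condition and with no semisimplicity. We work with charged vertex superalgebras (2.1). These carry two constants $k,\kappa$, and the topological $N=2$ algebras are examples with $c_V=0$, $k=\mathsf C/3$, $\kappa=\mathsf C/6$. Put
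$$\Psi_M(v)=\operatorname{str}_M o(v)\,q^{L_0-c_V/24}y^{J_0+\kappa}.$$
For $\mathsf g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL(2,\mathbb Z)$ and $(\mu,\nu)\in\mathbb Z^2$ set
$$(\Phi|\mathsf g)(v;\tau,\alpha)=e^{-\pi ik\frac{c\alpha^2}{c\tau+d}}\,\Phi\Big((c\tau+d)^{-L_{[0]}}e^{-\frac{c\alpha}{c\tau+d}J_{[1]}}v;\ \frac{a\tau+b}{c\tau+d},\frac{\alpha}{c\tau+d}\Big),$$
$$(\Phi|(\mu,\nu))(v;\tau,\alpha)=e^{\pi ik(\mu^2\tau+2\mu\alpha)}\,\Phi\big(e^{\mu J_{[1]}}v;\ \tau,\alpha+\mu\tau+\nu\big).$$
Up to constant factors these are the transformations of [HE]. The first formula is a right action of $SL(2,\mathbb Z)$. Let $S=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

Write $\alpha=r+\sigma\tau$ with $r,\sigma$ real. We identify a subset of the $(r,\sigma)$-plane with its preimage in $\mathbb H\times\mathbb C$, and put
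$$\Sigma_\epsilon=\{0<\sigma<\epsilon\},\qquad \Sigma'_\epsilon=\{0<r<\epsilon\},\qquad \square_\epsilon=\Sigma_\epsilon\cap\Sigma'_\epsilon .$$

**Theorem 1.** *Let $V$ be a finitely strongly generated charged vertex superalgebra with $\dim A^+<\infty$. The space $\mathcal P$ of pseudo-trace functions (2.6) is finite dimensional. There are $\epsilon>0$ and a subspace $\mathcal C\subset\mathcal P$, containing $\Psi_M$ for every finitely generated stable module $M$, with the following properties.*

*(a) Each $\Phi\in\mathcal C$ converges absolutely on $\Sigma_\epsilon$ and continues to a flat conformal block on $\Sigma_\epsilon\cup\Sigma'_\epsilon$.*

*(b) $\mathcal C$ is invariant under the generators $S,T,(1,0),(0,1)$ of the Jacobi group: each transform of an element of $\mathcal C$ agrees on $\square_\epsilon$ with an element of $\mathcal C$.*

*(c) If $\dim A(V)<\infty$, the elements of $\mathcal C$ converge on all of $\mathbb H\times\mathbb C$, and $\mathcal C$ is invariant under all the transformations above.*

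*(d) If $A^+$ is semisimple then $\mathcal C=\mathcal P$. This space is spanned by the supertrace and odd trace functions of the simple stable modules, and the span of the supertrace functions alone is also invariant.*

**Corollary.** *Let $V$ be finitely strongly generated, with $A(V)$ finite dimensional and semisimple. Then the supertrace functions of the simple positive energy modules are holomorphic on $\mathbb H\times\mathbb C$ and span a Jacobi invariant space.*

A rational vertex operator superalgebra has such a Zhu algebra [DLM, DZ]. So in the main theorem of [HE], and for $J=0$ in Zhu's invariance theorem, $C_2$-cofiniteness can be replaced by finite strong generation.

**1.4.** When a condition on $R_V$ is available we determine all flat blocks, again without semisimplicity.

**Theorem 2.** *In the situation of Theorem 1 suppose that $\dim R^+/\{R^+,R^+\}<\infty$. Then one may take $\mathcal C=\mathcal P$, and $\mathcal P$ is the space of all flat conformal blocks on $\Sigma_\epsilon$. Its dimension is $\dim B/[B,B]$, where $B$ is the endomorphism superalgebra of a projective generator of the category of finitely generated stable modules. Both finiteness hypotheses hold if $\dim R^+<\infty$.*

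Finiteness of the set of symplectic leaves implies the hypothesis on $R^+$, by [ES]. Thus, for nonnegatively graded algebras, Theorem 1(d) removes the first hypothesis of [AEL] from the invariance statement, and Theorem 2 weakens the second to finite dimensionality. Both theorems allow superalgebras.

**1.5.** Without a condition on $R_V$ we have no differential equation of finite order, and we use a growth estimate in its place. The appendix shows that supertrace functions satisfy a bound which is explicit in $v$ and is preserved by the Jacobi group. Finite dimensionality of $A^+$ gives each such block an asymptotic expansion at the cusp. The expansion is a pseudo-trace, and a quasi-analyticity argument shows that it determines the block.

Several tools are borrowed. Stable modules and the domain $\Sigma_\epsilon$ come from [AEL], with the opposite sign of $J$. Pseudo-traces are Miyamoto's, in the form of [AN, GZ]. Lemma 3.5 is a version of Li's regular representation [L], and Lemma 2.4 is the reordering argument of [DK]. Polynomial energy bounds are familiar in the unitary theory [CKLW]. The proof of Theorem 2 follows the method of [Z, AK, AEL].

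**1.6.** We do not prove that $\mathcal C=\mathcal P$ in general. Nor do we prove that the continuation beyond $\Sigma_\epsilon\cup\Sigma_\epsilon'$ is single valued when $A(V)$ is infinite dimensional. We know no algebra satisfying the hypothesis of Theorem 1 but not that of Theorem 2, and Zhu's conjecture predicts that no such algebra is rational.

**1.7.** Section 2 treats stable modules and pseudo-traces. Section 3 identifies formal conformal blocks with pseudo-trace functions. Section 4 studies the connection at the cusp, Section 5 proves the theorems, and Section 6 gives examples. The appendix uses only Section 2, Proposition 3.4 and Definition 4.1.

## 2. Preliminaries on vertex algebras

Modules are $\mathbb Z/2\mathbb Z$-graded. Formulas are written for even vectors and functionals, and Koszul signs are to be inserted in general. The letters $C,K$ denote constants that may change from line to line.

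**2.1.** A *charged vertex superalgebra* is a vertex superalgebra $V=\bigoplus_{\Delta\in\mathbb Z_{\ge0}}V_\Delta$ with a conformal vector $\omega$ and an even vector $J\in V_1$ such that
$$J_0J=0,\qquad J_1J=k|0\rangle,\qquad L_1J=2\kappa|0\rangle,$$
and $J_0$ is diagonalizable with integer eigenvalues. Its eigenspace $V^m$ consists of the vectors of *charge* $m$. For $a\in V_\Delta$ write $Y(a,x)=\sum a_nx^{-n-\Delta}$, extend $a\mapsto a_n$ linearly, and put $o(a)=a_0$. We fix finitely many homogeneous strong generators, called simply *the generators*.

**2.2.** Zhu's second structure is
$$Y[a,t]=e^{t\Delta}Y(a,e^t-1)=\sum_j a_{[j]}t^{-j-1}.$$
It is isomorphic to the first [Z], by a map that preserves charge and sends $\omega,J$ to $\tilde\omega=\omega-\frac{c_V}{24}|0\rangle$ and $\tilde J=J+\kappa|0\rangle$. Put $\tilde L_0=o(\tilde\omega)$, $\tilde J_0=o(\tilde J)$ and $L_{[0]}=\tilde\omega_{[1]}$, and write $\operatorname{wt}$ for the $L_{[0]}$-eigenvalue. The two gradings define the same filtration $V_{\le\Delta}$.

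For a Laurent series $g(t)$ put $a\{g\}=\operatorname{Res}_t g(t)Y[a,t]$. Functions of $x$ are read as functions of $t$ through $x=e^t$, and $\partial=\partial_t=x\partial_x$.

Let $\mathcal R=\mathbb C[x^{\pm1},(x-1)^{-1}]$. For $G\in\mathcal R$ let $\sum G^\infty_nx^n$ and $\sum G^0_nx^n$ be its expansions at $\infty$ and $0$. On any module the Jacobi identity reads
$$(a\{G\}v)_l=\sum_nG^\infty_n\,a_nv_{l-n}-\sum_nG^0_n\,v_{l-n}a_n. \tag{2.1}$$
A *rational word* is a vector $b^1\{(x-1)^{j_1}\}\cdots b^l\{(x-1)^{j_l}\}|0\rangle$. By induction on $\Delta$, the space $V_{\le\Delta}$ is spanned by rational words in generators whose conformal weights add up to at most $\Delta$.

**2.3.** Put $Z=x/(x-1)$. The Zhu algebra $A(V)$ is the quotient of $V$ by the vectors $a\{x/(x-1)^2\}b$, with product $a*b=a\{Z\}b$. The *stable Zhu algebra* is $A^+=V^0/O^+$, where $O^+$ is spanned by
$$a\{x/(x-1)^2\}b\quad(m\in\mathbb Z),\qquad a\{Z\}b\quad(m>0),\qquad a\in V^m,\ b\in V^{-m}. \tag{2.2}$$
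A vector in a module is *singular* if it is killed by all $a_n$ with $n>0$ and by all $a_0$ with $a$ of negative charge. By (2.1), $A^+$ acts on singular vectors through $o$.

From now on $\dim A^+<\infty$. Let $\Lambda\subset\mathbb C^2$ be the joint spectrum of $\tilde\omega,\tilde J$ in $A^+$. Consider the span of the $*$-products, bracketed from the left, of at most $\dim A^+$ factors $\tilde\omega$ or $\tilde J$. Its intersection with $O^+$ lies in the span of finitely many vectors (2.2). Fix an integer $N\ge1$ bounding $|m|$ for these vectors and for the charges of the generators.

Put $\omega_\sigma=\tilde\omega+\sigma\tilde J$ and $E=o(\omega_\sigma)$. For every $\sigma$ there is then a monic polynomial $\Pi$ such that
$$\Pi(\omega_\sigma)\ \text{is a linear combination of vectors (2.2) with }|m|\le N. \tag{2.3}$$

**2.4.** For $a\in V^m$ the mode $a_n$ has *degree* $(-n,m)$. Put
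$$\Gamma=\{(n,m)\in\mathbb Z^2: n\ge0,\ m\ge-Nn\},\qquad \lambda^\sigma=\lambda_1+\sigma\lambda_2\quad(\lambda\in\mathbb C^2).$$
If $0<\sigma<1/N$, then $\gamma^\sigma>0$ on $\Gamma\setminus0$, and only finitely many $\gamma\in\Gamma$ have $\gamma^\sigma\le C$. A mode of a generator has degree in $\Gamma\setminus0$, equal to $0$, or in $-\Gamma\setminus0$. We call it a *creation*, *neutral* or *annihilation* mode accordingly. A *monomial* is a product of modes of generators.

**Lemma.** *The generators can be given positive integer sizes, extended additively to monomials, with the following property. The commutator of two modes of generators, applied to any vector, is a finite combination of monomials of the same degree and smaller size. Hence, for any total order on these modes, a monomial applied to a vector is a finite combination of sorted monomials of the same degree.*

*Proof.* By (2.1),
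$$[a_n,b_l]=\sum_{j\ge0}\binom nj\big(a\{(x-1)^j\}b\big)_{n+l}. \tag{2.4}$$
For generators $a,b$ only finitely many vectors occur on the right, and they lie in $V_{\le\Delta_a+\Delta_b-1}$. Express them by rational words as in 2.2, and let $l_0$ bound the number of letters used. Give a generator of conformal weight $\Delta$ the size $(l_0+1)\Delta+1$. The letters of each word then have smaller total size than $a$ and $b$ together. By (2.1) the modes of a word are sums of monomials in its letters. The last assertion follows by induction on size. ∎

Unless stated otherwise, we sort creation modes to the left and annihilation modes to the right.

**2.5.** A module is *stable* if $\tilde L_0,\tilde J_0$ act locally finitely and their joint generalized eigenvalues, called *weights*, lie in finitely many translates of $\Gamma$. A *highest weight module* is a module generated by a simple $A^+$-module of singular vectors.

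**Proposition.** *Let $0<\sigma<1/N$. Let $M\neq0$ be a module on which $E$ is locally finite, with the real part of its spectrum bounded below. Then $M$ is stable, its weights lie in $\Lambda+\Gamma$, and at least one lies in $\Lambda$. The Jordan blocks of $\tilde L_0,\tilde J_0$ are bounded independently of $M$. If $M$ is finitely generated, it has a finite filtration by highest weight modules and finite dimensional weight spaces.*

*Proof.* By Lemma 2.4, a vector killed by all annihilation modes is singular. Also, the submodule generated by an $A^+$-module $M_0$ of singular vectors is spanned by sorted creation monomials applied to $M_0$. It has weights in $\Lambda+\Gamma$ and Jordan blocks of size at most $\dim A^+$. Its weight spaces are finite dimensional if $M_0$ is.

Annihilation modes lower $E$ by at least a fixed amount. So every nonzero generalized eigenvector of $E$ is either singular or is carried by annihilation modes to a nonzero singular vector. List the numbers $\lambda^\sigma$, $\lambda\in\Lambda$, as $\mu_1,\mu_2,\dots$ by increasing real part. The generalized $\mu_1$-eigenspace consists of singular vectors. In the quotient by the submodule it generates, the same holds for $\mu_2$, and so on. After at most $|\Lambda|$ steps the quotient is zero. This proves the first assertions.

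A finitely generated $M$ is generated by a finite dimensional subspace $M'$ stable under $L_0$, $J_0$ and the annihilation modes. This subspace contains a singular vector $w\ne0$, and $A^+w$ is finite dimensional. Divide by the submodule generated by $w$ and use induction on $\dim M'$. ∎

**2.6.** Let $1_\lambda$ be the projection onto the weight $\lambda$. Let $\mathbb A$ be the algebra of operators on the finitely generated stable modules spanned by the elements $u1_\lambda$, with $u$ a product of modes. Put $1_\Lambda=\sum_{\lambda\in\Lambda}1_\lambda$ and $B=1_\Lambda\mathbb A1_\Lambda$.

The bounds in Proposition 2.5 are uniform, so $\mathbb A1_\lambda$ is a cyclic stable module. Hence each $1_{\lambda'}\mathbb A1_\lambda$ is finite dimensional. The quotient $\mathbb A1_\lambda/\mathbb A1_\Lambda\mathbb A1_\lambda$ has no weight in $\Lambda$, so it is zero. Therefore $\mathbb A1_\Lambda\mathbb A=\mathbb A$, and $\mathbb A1_\Lambda$ is a projective generator with endomorphism algebra $B^{\rm op}$.

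A *trace* is a functional $\phi$ on $\mathbb A$, of either parity, vanishing on supercommutators. By Morita invariance, restriction identifies traces with $(B/[B,B])^*$. Explicitly, if $1_\lambda=\sum x_jx_j'$ with $x_j\in1_\lambda\mathbb A1_\Lambda$ and $x_j'\in1_\Lambda\mathbb A1_\lambda$, then $\phi(u)=\sum\phi(x'_jux_j)$ on $1_\lambda\mathbb A1_\lambda$.

The *pseudo-trace function* of $\phi$ is the formal series
$$\Psi_\phi(v)=\sum_{\lambda\in\Lambda+\Gamma}\phi\big(o(v)\,q^{\tilde L_0}y^{\tilde J_0}1_\lambda\big).$$
Each term is $q^{\lambda_1}y^{\lambda_2}$ times a polynomial in $\tau,\alpha$ of bounded degree. Taking $\phi=\operatorname{str}_M$ gives $\Psi_M$. Taking $\phi=\operatorname{str}_M(\theta\,\cdot)$, where $\theta$ is an odd automorphism of a simple module $M$, gives an *odd trace function*.

Choose $G\in\mathcal R$ close to $x^n$ at $\infty$ and close to $0$ at $0$. Then (2.1) gives $a_nv_{l-n}1_\lambda=(a\{G\}v)_l1_\lambda$. By induction,
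$$1_\lambda\mathbb A1_\lambda=\{o(v)1_\lambda:v\in V^0\}. \tag{2.5}$$
So $\phi\mapsto\Psi_\phi$ is injective, and its image $\mathcal P$ has dimension $d_0=\dim B/[B,B]$.

## 3. Conformal blocks

In this section we define flat conformal blocks and show that their formal counterparts are exactly the pseudo-trace functions.

**3.1.** A *section of charge $m$* at $(\tau,\alpha)$ is a meromorphic function $g$ on $\mathbb C^*$, with poles only in $q^{\mathbb Z}$, such that $g(qx)=y^mg(x)$. A *conformal block* is a functional on $V$ vanishing on $a\{g\}V$ for all $a\in V^m$ and all sections $g$ of charge $m$.

Put $\xi_n=q^{-n}y^m$. For $m\ne0$ and $y^m\notin q^{\mathbb Z}$ let
$$P_m(x)=\sum_{n\in\mathbb Z}\frac{x^n}{1-\xi_n},\qquad 1<|x|<|q|^{-1}.$$
Define $P_0$ in the same way, with the term $n=0$ replaced by $1$. These functions continue meromorphically, with $P_m=1/t+O(1)$. For $m\neq0$ the sections of charge $m$ are the functions $Q(\partial)P_m$, with $Q$ a polynomial. We have $P_0(qx)=P_0(x)-1$, so the sections of charge $0$ are spanned by $1$ and the $Q(\partial)P_0$ with $Q(0)=0$.

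Put $D_\tau=\frac1{2\pi i}\partial_\tau$ and $D_\alpha=\frac1{2\pi i}\partial_\alpha$. A *flat block* on an open subset of $\mathbb H\times\mathbb C$ is a family $\Phi$ of conformal blocks, with each $\Phi(v)$ holomorphic, such that
$$D_\tau\Phi(v)=\Phi(\tilde\omega\{P_0\}v),\qquad D_\alpha\Phi(v)=\Phi(\tilde J\{P_0\}v). \tag{3.1}$$
Sections with a given positive bound on the pole order form a vector bundle, so it suffices to check the block condition on a dense set. By (3.1), a flat block on a connected set is determined by its value at one point.

**3.2.** For a topological $N=2$ algebra these are the blocks of [HE], up to powers of $2\pi i$. Their superfield in logarithmic coordinates is
$$Y[a,t]+\zeta Y[\mathsf Qa,t],\qquad \mathsf Q=Q_{-1}+Q_0,$$
and $\mathsf Q$ raises charge by one. For $a\in V^m$, the section $(f+\zeta g)\,a\,[dt\,d\zeta]$ descends to the elliptic supercurve exactly when $g$ and $f$ are sections of charges $m$ and $m+1$. Its residue is $a\{g\}\pm(\mathsf Qa)\{f\}$. Their connection differs from (3.1) by multiples of $\tilde J\{\partial P_0\}$, $\tilde J\{1\}$ and $\tilde\omega\{1\}$, which blocks annihilate.

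**3.3.** Fix a real $r$ and an *irrational* $\sigma\in(0,1/N)$. Let $\ell$ be the line $\alpha=r+\sigma\tau$, and let $D=D_\tau+\sigma D_\alpha$ be the derivative along it. On $\ell$ we have $\xi_n=e^{2\pi irm}q^{\sigma m-n}$, and flat blocks satisfy
$$D\Phi(v)=\Phi(\omega_\sigma\{P_0\}v). \tag{3.2}$$
We can write
$$P_m=\frac{x^{\lfloor\sigma m\rfloor+1}}{x-1}+\sum_np_nx^n,\qquad p_n=\begin{cases}\xi_n/(1-\xi_n),&n<\sigma m,\\ -\xi_n^{-1}/(1-\xi_n^{-1}),&n>\sigma m,\end{cases} \tag{3.3}$$
with $p_0=0$ if $m=0$. We expand $p_n$ as a geometric series. It is $O(q^{|n-\sigma m|})$.

Let $a\in V^m$ and $G\in\mathcal R$. Call the pair $(a,G)$ *null* if $G^\infty_n=0$ for $n\ge\sigma m$ and $G^0_n=0$ for $n\le\sigma m$. The difference
$$Q(n)=G_n^\infty-G_n^0=\operatorname{Res}_tG(e^t)e^{-nt}$$
is a polynomial in $n$. For a null pair, $Q(\partial)P_m=G+\sum Q(n)p_nx^n$ is a section. So every block on $\ell$ satisfies
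$$\Phi(a\{G\}v)=-\sum_nQ(n)\,p_n\,\Phi(a\{x^n\}v). \tag{3.4}$$

A *formal block* on $\ell$ is a series $\sum_\mu\Phi_\mu(\tau)q^\mu$ satisfying the block conditions and (3.2). Here $\Phi_\mu\in V^*[\tau]$, and only finitely many $\mu$ occur in each half plane $\operatorname{Re}\mu\le C$.

**3.4. Proposition.** *Each $\Psi_\phi$ satisfies the block conditions and (3.1) as a formal series. If it converges absolutely on $\Sigma_\epsilon$, where $\epsilon\le1/N$, its sum is a flat block.*

*Proof.* Let $A_n$ and $A'_n$ be the series obtained from $\Psi_\phi(v)$ by replacing $o(v)$ with $a_nv_{-n}$ and $v_{-n}a_n$ respectively. By (2.1),
$$\Psi_\phi(a\{G\}v)=\sum_n(G^\infty_nA_n-G^0_nA'_n).$$
Applying this to each coefficient of (3.3) gives
$$\Psi_\phi\big(a\{Q(\partial)P_m\}v\big)=\sum_nQ(n)\frac{A_n-\xi_nA_n'}{1-\xi_n}, \tag{3.5}$$
where for $m=0$ the term $n=0$ is $Q(0)A_0$. Each power of $q$ receives contributions from finitely many $n$.

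The trace property gives $A_n=\xi_nA_n'$. So $\Psi_\phi$ satisfies the block conditions, including the one for the constant section, which reads $A_0=A_0'$. For $a\in V^0$ we get $\Psi_\phi(a\{P_0\}v)=A_0$, and this yields (3.1). When the series converge absolutely, these identities hold at all points with irrational $\sigma$, which are dense. ∎

**3.5.** Call $f\in V^*$ *regular* if for every $a$ there is an $l$ such that $f(a\{G\}V)=0$ whenever $G\in\mathcal R$ vanishes to order $l$ at both $0$ and $\infty$. Equivalently, $f(Y(a,x-1)v)$ is the expansion at $x=1$ of an element of $\mathcal R$ whose pole orders at $0$ and $\infty$ are bounded independently of $v$.

Write the expansions of this element at $0$ and at $\infty$ as
$$\sum(a_nf)(v)\,x^{-n-\Delta}\qquad\text{and}\qquad\sum(fa_n)(v)\,x^{-n-\Delta}.$$
Then $a_nf=0$ for $n\gg0$ and $fa_n=0$ for $n\ll0$. The residue theorem gives
$$f(a\{G\}v)=\sum_nG^\infty_n(fa_n)(v)-\sum_nG^0_n(a_nf)(v). \tag{3.6}$$
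For $v=|0\rangle$ there is no pole at $1$, so
$$(a_nf)(|0\rangle)=(fa_n)(|0\rangle),\qquad f(a)=\sum_n(a_nf)(|0\rangle). \tag{3.7}$$

**Lemma.** *The left and right operators preserve regularity and commute with each other. The left operators make the regular functionals a $V$-module.*

*Proof.* Multiply $f(Y(a,x_1-1)Y(b,x_2-1)v)$ by a high power of $x_1x_2(x_1-x_2)$. By locality the result is unchanged when the two fields are exchanged. Its exponents in $x_1-1$ and $x_2-1$ are therefore bounded below. They are bounded above, independently of $v$, by regularity applied to the outer field in each order.

So the series is the expansion of a rational function $F(x_1,x_2)$ with poles only on $x_j=0,1,\infty$ and $x_1=x_2$. All pole orders except those on $x_j=1$ are bounded independently of $v$.

Expand $F$ in $x_2$ at $0$ or at $\infty$. Near $x_1=1$ the diagonal does not intervene, so the coefficients are the rational functions attached to $a$, $v$ and the functionals $b_nf$ or $fb_n$. Hence these functionals are regular. The two iterated expansions of $F$ at $(x_1,x_2)=(\infty,0)$ agree, so left and right operators commute.

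At $(0,0)$, the expansions of $F$ in $|x_2|\ll|x_1|$ and in $|x_1|\ll|x_2|$ are the two products of left fields. By associativity in $V$, the expansion in $|x_1-x_2|\ll|x_2|$ is the left field of $Y(a,x_1-x_2)b$ at $x_2$. This gives the Jacobi identity. The vacuum acts as the identity. ∎

**3.6. Proposition.** *Every formal block on $\ell$ is the restriction of a pseudo-trace function.*

*Proof.* Let $\Phi=\sum\Phi_\mu(\tau)q^\mu$ and $a\in V^m$. If $G$ vanishes to order greater than $l>|\sigma m|$ at $0$ and $\infty$, then $(a,G)$ is null and $Q(n)=0$ for $|n|\le l$. The right side of (3.4) then contains only powers $q^\mu$ with $\operatorname{Re}\mu\ge l-C$, where $C$ is independent of $G$ and $v$. So every coefficient of $\Phi_\mu$ is regular.

By (3.6), formula (3.5) holds for $\Phi$, with $A_n=(\Phi a_n)(v)$ and $A'_n=(a_n\Phi)(v)$. The polynomial $Q$ is arbitrary, and each power of $q$ involves finitely many $n$. Hence the block conditions give
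$$\Phi a_n=\xi_n\,a_n\Phi \tag{3.8}$$
for all $n$. For $m=n=0$ we use the constant section here.

Equation (3.2) now says $D\Phi=E\Phi$. So $f_\mu=\Phi_\mu(0)$ is a generalized eigenvector of $E$ with eigenvalue $\mu$, and $\Phi_\mu(\tau)q^\mu=q^Ef_\mu$.

Let $u$ be a product of modes, of degree $\gamma$. By (3.8) and Lemma 3.5, $uf_\mu$ is obtained from $f_{\mu+\gamma^\sigma}$ by right operators. It therefore vanishes unless $\mu+\gamma^\sigma$ occurs in $\Phi$. By Proposition 2.5, the module generated by the $f_\mu$ is stable.

Let $F_\lambda$ be the component of weight $\lambda$ of $e^{-2\pi ir\tilde J_0}f_{\lambda^\sigma}$. If $a_n$ has degree $\gamma$, then (3.8) becomes
$$F_\lambda a_n=a_nF_{\lambda-\gamma}.$$
Define $\phi(u1_\lambda)=(uF_\lambda)(|0\rangle)$. By (3.7) and Lemma 3.5,
$$(a_nuF_\lambda)(|0\rangle)=\big(u(F_\lambda a_n)\big)(|0\rangle)=(ua_nF_{\lambda-\gamma})(|0\rangle).$$
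Taking $a_n=L_0$ or $J_0$ shows that $\phi(u1_\lambda)=0$ when $u$ has nonzero degree. The general case then shows that $\phi$ is a trace.

Finally, $\Phi=\sum_\lambda q^{\tilde L_0}y^{\tilde J_0}F_\lambda$ on $\ell$. The second formula in (3.7) gives $\Phi=\Psi_\phi|_\ell$. ∎

## 4. The connection at the cusp

In this section we show that a flat block of controlled growth has an asymptotic expansion along $\ell$ and is determined by it.

**4.1. Definition.** Let $\mathcal A$ be a finite set of vectors, homogeneous for $L_{[0]}$ and $J_0$. An *$\mathcal A$-word* is an expression
$$w=b^1_{[j_1]}\cdots b^l_{[j_l]}|0\rangle$$
with letters in $\mathcal A$. Its *cost* is the sum of $1+\max(0,-j)$ over its indices $j$. Put $h(\tau)=(1+|\tau|^2)/\operatorname{Im}\tau$.

A flat block $\Phi$ on an open subset $U$ of the $(r,\sigma)$-plane is *tempered* if, for every $\mathcal A$ and every compact subset of $U$, there is a $K$ such that
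$$|\Phi(w;\tau,r+\sigma\tau)|\le W^{KW}e^{Kh(\tau)} \tag{4.1}$$
on that subset, for all $\tau\in\mathbb H$, all $W\ge2$ and all $\mathcal A$-words $w$ of cost at most $W$.

Since $\operatorname{wt}w\ge0$, a nonzero word of cost at most $W$ has $\operatorname{wt}w=O(W)$ and $\sum|j|=O(W)$. In particular there are finitely many such words. Every vector is a combination of words in finitely many fixed letters. So a tempered block satisfies $\Phi(v)=O(e^{Ks})$ on $\ell$ at $\tau=is$, $s\to\infty$, with $K$ independent of $v$.

Supertrace and odd trace functions are tempered on $\Sigma_{1/N}$, by Theorem A.3.

**4.2.** Put $\hat y=qy^{-N}$ and $\delta=\min(\sigma,1-N\sigma)$. On $\ell$ we have $|y|,|\hat y|\le|q|^\delta$. A *tame operator* on $V$ is a finite sum of expressions
$$\sum_{j_1,\dots,j_l\ge-C}c_{\mathbf j}(y,\hat y)\,b^1_{[j_1]}\cdots b^l_{[j_l]},\qquad |c_{\mathbf j}|\le C^{1+|j_1|+\dots+|j_l|},$$
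with homogeneous letters and with all $c_{\mathbf j}$ holomorphic on one bidisc about the origin. It is *small* if all $c_{\mathbf j}(0,0)=0$. Tame operators form an algebra containing every $b\{G\}$ with $G\in\mathcal R$. The small ones form an ideal, and $D$ sends tame operators to small ones.

Let $|m|\le N$. Then $R_m(t)=\sum p_ne^{nt}$ is holomorphic for $|t|\le2$ and $(y,\hat y)$ near the origin, and it vanishes at $y=\hat y=0$. For a null pair $(a,G)$ with $a\in V^m$, formula (3.4) says
$$\Phi\circ a\{G\}=\Phi\circ a\{G^\sharp\},\qquad G^\sharp(t)=-\operatorname{Res}_{t'}G(e^{t'})R_m(t-t'). \tag{4.2}$$
The function $G^\sharp$ is regular at $t=0$. Its Taylor coefficients vanish at $y=\hat y=0$ and are bounded by $C\max_{|t'|=1}|G|$.

For $|m|\le N$, the pair $(a,G)$ is null whenever $G$ vanishes at both $0$ and $\infty$. The pair $(a,Z)$ is null when $0<m\le N$.

**4.3. Lemma.** *With $\Pi$ as in (2.3), there is a small operator $\mathsf K$ such that every flat block satisfies*
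$$\Pi(D)\Phi(v)=\Phi(\mathsf Kv)$$
*on $\ell$ for large $\operatorname{Im}\tau$.*

*Proof.* Write $X\equiv X'$ if there is a small operator $X''$ with $\Phi\circ(X-X')=\Phi\circ X''$ for all blocks $\Phi$ on $\ell$. This relation is preserved by right multiplication by tame operators. Put $\mathsf L_u=u\{Z\}$.

Let $a\in V^m$ and $b\in V^{-m}$ with $|m|\le N$. Let $G$ be $Z$ or $x/(x-1)^2$, and put $G_j=\partial^jG/j!$. The Jacobi identity for $Y[\,\cdot\,,t]$ gives
$$\mathsf L_{a\{G\}b}=\sum_{j\ge0}(-1)^j\,a\{G_j\}\circ b\{t^jZ\}-\sum_{j\ge0}b\{Z(x)G_j(1/x)\}\circ a_{[j]} .$$
The functions $G_j$ for $j\ge1$, and $Z(x)G_j(1/x)$ for $j\ge0$, vanish at $0$ and $\infty$. By Cauchy's estimate they are $O(2^j)$ on $|t|=1$.

Apply (4.2) to the left factor of every term except the first. The resulting left factors contain only nonnegative modes, with coefficients $O(2^j)$ vanishing at the origin. The right factors contain only modes of index at least $j-1$, with bounded coefficients. The total is therefore small, and
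$$\mathsf L_{a\{G\}b}\equiv a\{G\}\circ\mathsf L_b .$$

For $m=0$ and $G=Z$ this says $\mathsf L_{a*b}\equiv\mathsf L_a\mathsf L_b$. By induction, $\Pi(\mathsf L_{\omega_\sigma})\equiv\mathsf L_{\Pi(\omega_\sigma)}$. For the vectors (2.2) the pair $(a,G)$ is null, so $\mathsf L_{a\{G\}b}\equiv0$. By (2.3) we conclude that $\Pi(\mathsf L_{\omega_\sigma})\equiv0$.

Finally $P_0=Z+R_0$, so $\omega_\sigma\{P_0\}-\mathsf L_{\omega_\sigma}$ is small. Iterating (3.2) gives $D^j\Phi=\Phi\circ(\mathsf L_{\omega_\sigma}^j+\text{small})$, and the lemma follows. ∎

**4.4. Proposition.** *Let $\Phi$ be a flat block near $\ell$. Suppose that $\Phi(v)=O(e^{Ks})$ on $\ell$ at $\tau=is$, with $K$ independent of $v$. Then $\Phi$ has an asymptotic expansion as $s\to\infty$, and this expansion is $\Psi_\phi|_\ell$ for some trace $\phi$.*

*Proof.* Let $\Xi$ be the set of numbers $\mu+\gamma^\sigma$ with $\Pi(\mu)=0$ and $\gamma\in\Gamma$. Consider the following assertion, for real $\rho$. There is a finite sum $\sum_{\mu\in\Xi}\Phi_\mu(\tau)q^\mu$, with $\Phi_\mu\in V^*[\tau]$, which approximates every $\Phi(v)$ up to $O(|q|^\rho)$.

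The assertion holds for $\rho\ll0$. Suppose it holds for $\rho$. Since $\mathsf K$ is small, $\Phi(\mathsf Kv)$ has such an approximation up to $O(|q|^{\rho+\delta})$, with polynomial degrees bounded independently of $v$. Solving the constant coefficient equation of Lemma 4.3 gives the assertion for every $\rho'<\rho+\delta$. So it holds for all $\rho$.

The coefficients in the block conditions and in (3.2) have expansions in powers of $q$, by (3.3). The asymptotic expansion is therefore a formal block, and Proposition 3.6 applies. ∎

**4.5. Proposition.** *A tempered flat block whose asymptotic expansion along $\ell$ is zero vanishes on $\ell$.*

*Proof.* Fix a homogeneous vector $v$, and let $\mathcal A$ contain $v$ and the letters of $\mathsf K$. Choose $X>1$ larger than the constants $C$ occurring in $\mathsf K$, and choose $s_0$ large. Put
$$\mathcal M(W,\rho)=\sup\ X^{-\operatorname{wt}w}\,e^{\rho s}\,|\Phi(w;is)|,$$
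the supremum over $s\ge s_0$ and over nonzero $\mathcal A$-words $w$ of cost at most $W$. It is finite, because each $\Phi(w;is)$ decays faster than every exponential. By (3.2) all derivatives decay in the same way.

Applying a term of $\mathsf K$ to $w$ raises its cost by at most a constant $d_1$. It changes $\operatorname{wt}w$ by $O(1)-\sum j$. By the Schwarz lemma its coefficient is $O(e^{-\eta s}C^{\sum|j|})$, where $\eta=2\pi\delta$. Summing geometric series in Lemma 4.3 gives
$$|\Pi(D)\Phi(w;is)|\le C_1X^{\operatorname{wt}w}e^{-(\rho+\eta)s}\,\mathcal M(W+d_1,\rho). \tag{4.3}$$

Up to a constant, $\Pi(D)$ is a product of factors $\frac d{ds}+\nu$. Suppose that $f$ decays faster than every exponential, that $|f'+\nu f|\le He^{-\rho s}$, and that $\rho\ne\operatorname{Re}\nu$. Integrate from $\infty$ if $\operatorname{Re}\nu<\rho$, and from $s_0$ otherwise. In both cases
$$e^{\rho s}|f(s)|\le\frac{H}{|\rho-\operatorname{Re}\nu|}+e^{\rho s_0}|f(s_0)|. \tag{4.4}$$

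By (4.1) we can choose $\rho_0$ with $\mathcal M(W,\rho_0)\le W^{KW}$. We also arrange that the numbers $\rho_n=\rho_0+n\eta$ avoid every $\operatorname{Re}\nu$. By (4.1) and Cauchy's estimate, the first $\deg\Pi$ derivatives of $\Phi(w;is)$ at $s_0$ are at most $W^{KW}$, after enlarging $K$. Applying (4.4) to the successive factors in (4.3) gives
$$\mathcal M(W,\rho_{n+1})\le C_2\,\mathcal M(W+d_1,\rho_n)+C_2^{\,n+1}W^{KW}.$$
Iterating, we get $\mathcal M(2,\rho_n)\le n^{K'n}$ for $n\ge2$.

The word $v=v_{[-1]}|0\rangle$ has cost $2$. Taking $n=\lceil s^2\rceil$ gives
$$|\Phi(v;is)|\le e^{-\eta s^3/2}\qquad\text{for large } s.$$

On the quadrant $\tau=i(1+\sqrt\zeta)$, $\operatorname{Re}\zeta\ge0$, we have $h(\tau)=O(\operatorname{Im}\tau)$. So for large $K''$ the function $e^{iK''\tau}\Phi(v;\tau)$ is a bounded holomorphic function of $\zeta$ in a half plane. It decays faster than every exponential on the positive real axis. By the Phragmén–Lindelöf principle it is zero. ∎

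**4.6. Corollary.** *Let $U$ be a connected open set meeting $\Sigma_{1/N}$. The tempered flat blocks on $U$ form a space of dimension at most $d_0$.*

*Proof.* Choose $\ell$ inside $U$. By 3.1 and Propositions 4.4 and 4.5, taking the asymptotic expansion embeds this space in $\mathcal P|_\ell$. ∎

## 5. Modularity

In this section we prove Theorems 1 and 2. Equivariance of the connection is known [HE, AEL]. We recheck it in our conventions, together with the growth condition.

**5.1. Lemma.** *The transformations of 1.3 send flat blocks to flat blocks, and tempered ones to tempered ones, on the transformed domains.*

*Proof.* For $\mathsf g\in SL(2,\mathbb Z)$ put
$$z=c\tau+d,\qquad \beta=\frac{c\alpha}z,\qquad \eta=\frac c{2\pi iz},\qquad \mathsf U=z^{-L_{[0]}}e^{-\beta J_{[1]}}.$$
Primes refer to the transformed point. For $u\in V^m$ the commutator formula gives
$$\mathsf UY[u,t]\mathsf U^{-1}=e^{-\beta mt}Y[\mathsf Uu,t/z].$$
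If $g$ is a section of charge $m$ at $(\tau,\alpha)$, then $g'(t/z)=e^{-\beta mt}g(t)$ defines one at $(\tau',\alpha')$. Since $\mathsf U\circ u\{g\}=z\,(\mathsf Uu)\{g'\}\circ\mathsf U$, blocks go to blocks.

Comparing poles and periods shows that $P_0(t)=z^{-1}P_0'(t/z)-\eta t$ up to a constant. So for $u\in V^0$,
$$\Phi(\mathsf U\,u\{P_0\}v)=\Phi\big((\mathsf Uu)\{P_0'\}\mathsf Uv\big)-\eta\,\Phi(\mathsf Uu_{[1]}v).$$
We also have
$$\begin{aligned}
\mathsf U\tilde J&=z^{-1}\tilde J-k\beta|0\rangle, & \mathsf U\tilde\omega&=z^{-2}\tilde\omega-\beta z^{-1}\tilde J+\tfrac12k\beta^2|0\rangle,\\
D_\alpha\mathsf U&=-\eta\,\mathsf UJ_{[1]}, & D_\tau\mathsf U&=-\eta\,\mathsf UL_{[0]},\\
D_\alpha&=z^{-1}D_{\alpha'}, & D_\tau&=z^{-2}D_{\tau'}-\beta z^{-1}D_{\alpha'}.
\end{aligned}$$
The logarithmic derivatives of $e^{-\pi ikc\alpha^2/z}$ under $D_\alpha$ and $D_\tau$ are $-k\beta$ and $\frac12k\beta^2$. Together these give (3.1) for $\Phi|\mathsf g$.

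For $(\mu,\nu)$ the same computation applies, with $\mathsf U=e^{\mu J_{[1]}}$, $g'=e^{\mu mt}g$ and $P_0'=P_0$.

For bounded $(r,\sigma)$, each of $|\tau|$, $|z|^{-1}$, $|\beta|$, $|c\alpha^2/z|$ and $h(\tau')$ is $O(h(\tau))$. Let $w$ be a word of cost at most $W$. The nonzero vectors $J_{[1]}^jw$ are words of cost $O(W)$, once $\tilde J$ is added to $\mathcal A$. Their coefficients in $\mathsf Uw$ sum in absolute value to at most $(Ch)^{CW}e^{Ch}\le W^{KW}e^{Kh}$. So (4.1) is preserved. ∎

**5.2. Lemma.** *Let $\epsilon\le1/N$ and $\epsilon'=\epsilon/(d_0+1)$. A tempered flat block $\Phi$ on $\square_\epsilon$ continues to a tempered flat block on $\Sigma_{\epsilon'}$.*

*Proof.* Assume $\Phi\ne0$. The block $\Phi|T^{-j}$ is defined where $(r+j\sigma,\sigma)\in\square_\epsilon$. For $0\le j\le d_0$ these domains have a nonempty convex intersection. By Corollary 4.6, after a shift of index there is a relation
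$$\sum_{j=0}^lc_j\,\Phi|T^{-j}=0,\qquad c_0c_l\ne0,\quad 1\le l\le d_0 .$$
By the identity theorem it holds on the common domain of its terms.

Restrict to $0<\sigma<\epsilon'$, so that $l\sigma<\epsilon$. Solving for the first and the last term extends $\Phi$ from $\{-n\sigma<r<\epsilon+n\sigma\}$ to the same domain with $n+1$ in place of $n$. The overlaps are convex and nonempty, so the extensions agree and the relation persists. They are tempered flat blocks by Lemma 5.1, and the domains exhaust $\Sigma_{\epsilon'}$. ∎

**5.3. Proof of Theorem 1(a) and (b).** The dimension of the space of tempered flat blocks on $\Sigma_\epsilon$ is at most $d_0$, and it does not decrease as $\epsilon$ decreases. Fix $\epsilon\le1/N$ for which it is maximal, and call this space $\mathcal C$. It contains the $\Psi_M$ and the odd trace functions, by Theorem A.3. By Lemma 5.2, every tempered flat block on $\square_\epsilon$ is the restriction of an element of $\mathcal C$.

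The transformations $T$ and $(0,1)$ preserve $\Sigma_\epsilon$, hence $\mathcal C$. Under $S$ we have $(r',\sigma')=(-\sigma,r)$, so $\Phi|S$ is a tempered flat block on $\Sigma'_\epsilon$. Restricting to $\square_\epsilon$ gives an injective map $\mathcal C\to\mathcal C$, which must be bijective. Every element of $\mathcal C$ therefore continues to a tempered flat block on $\Sigma'_\epsilon$. The transformation $(1,0)$ preserves $\Sigma_\epsilon'$, so it also preserves $\mathcal C$.

It remains to show that $\mathcal C\subset\mathcal P$. The commuting operators $T$ and $(0,1)$ have commuting logarithms. So a basis of $\mathcal C$, written as a column, has the form $q^{X_1}y^{X_2}f$. Here $X_1,X_2$ are constant matrices, and $f(v)$ is holomorphic in $(q,y)$ on $0<|q|^\epsilon<|y|<1$.

Let $f=\sum f_{n,m}q^ny^m$ be its absolutely convergent Laurent expansion. Apply Cauchy's inequality and (4.1) on the tori $|y|=|q|^\sigma$, and let $q\to0$. This shows that $f_{n,m}=0$ unless $n+\sigma m\ge-K_\sigma$, for each $\sigma\in(0,\epsilon)$.

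Using two values on either side of a given irrational $\sigma$, we see that only finitely many nonzero terms have $n+\sigma m\le C$. So the series of $\Phi\in\mathcal C$, restricted to $\ell$, is its asymptotic expansion. By Proposition 4.4 it equals $\Psi_\phi|_\ell$ for some $\phi$.

Now substitute $\alpha=r'+\sigma\tau$ in both double series. The coefficient of each power of $q$ is an exponential polynomial in $r'$. Both series satisfy the second equation of (3.1), and they agree at $r'=r$. Hence all their $r'$-derivatives agree there, and $\Phi=\Psi_\phi$ term by term. ∎

**5.4. Proof of Theorem 1(c).** In Lemma 2.4, sort all modes $a_0$ of generators to the right of the modes $a_n$ with $n<0$. In a highest weight module, the modes $a_0$ applied to the generating singular vectors span a finitely generated $A(V)$-module, which is finite dimensional. Apply this to a filtration of $\mathbb A1_\Lambda$. It follows that all $\lambda$ with $1_\lambda\ne0$ lie in finitely many translates of the cone $|m|\le Nn$.

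Let $|\sigma|<\epsilon$. On that cone, $n+\sigma m\ge\vartheta\,(n+\epsilon m/2)$ for some $\vartheta>0$. So absolute convergence on $\Sigma_\epsilon$ implies absolute convergence on $\{|\sigma|<\epsilon\}$. By (b) and the identity theorem, $SL(2,\mathbb Z)$ acts on $\mathcal C$, viewed as a space of germs along $\alpha=0$.

Write $\Phi=\Phi'|\mathsf g$ with $\Phi'\in\mathcal C$. This continues $\Phi$ to $\{|d\sigma-cr|<\epsilon\}$. These sets are convex and contain the origin, so the continuations agree. By Dirichlet's approximation theorem they cover the plane.

Thus $\Phi$ is holomorphic on $\mathbb H\times\mathbb C$, and the Laurent series of 5.3 converge everywhere. The identities in (b) hold everywhere, and the other transformations are compositions of the generators and their inverses. ∎

**5.5. Proof of Theorem 1(d).** Let $\phi\ne0$ be a trace. Choose $\lambda$ with $\phi\ne0$ on $1_\lambda\mathbb A1_\lambda$ and with $\operatorname{Re}\lambda^\sigma$ minimal. Then $\phi$ descends to the quotient $\bar{\mathbb A}$ of $\mathbb A$ by the ideal generated by the $1_{\lambda'}$ with $\operatorname{Re}\lambda'^\sigma<\operatorname{Re}\lambda^\sigma$.

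In $\bar{\mathbb A}1_\lambda$ the vector $1_\lambda$ is singular. So $\lambda\in\Lambda$, and by (2.5) the algebra $1_\lambda\bar{\mathbb A}1_\lambda$ is a quotient of $A^+$, hence semisimple. A trace on it is a combination of the supertraces and odd traces of its simple modules. Each of these modules is $1_\lambda M$ for a simple $\bar{\mathbb A}$-module $M$, whose other weights lie in $\lambda+(\Gamma\setminus0)$.

Subtract the corresponding traces from $\phi$ and repeat. Since $\Lambda$ is finite, the process ends. So $\mathcal P$ is spanned by supertrace and odd trace functions, and these lie in $\mathcal C$. The supertrace functions span the even part of $\mathcal P$, which the transformations preserve. ∎

*Proof of the Corollary.* Write $A(V)$ as a sum of matrix algebras. Since $\operatorname{ad}J$ is diagonalizable, $J$ is diagonalizable in each summand. Then $A^+$ is the sum of the endomorphism algebras of its lowest eigenspaces, so $A^+$ is semisimple. A simple positive energy module has a finite dimensional top level. This contains a singular vector, so the module is stable. Conversely, a simple stable module has positive energy. Now apply (c) and (d). ∎

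**5.6. Proof of Theorem 2.** We first check that $C_2(V)$ equals the span $I_2$ of the spaces $a_{(-n)}V$, with $a$ a generator and $n\ge2$. Here $a_{(n)}$ are the unshifted modes.

Let $u=a_{(-l)}u'$, with $l\ge1$, be a normally ordered monomial in the generators. We use induction on its conformal weight and then on its length. For $n\ge2$, the mode $u_{(-n)}$ is a sum of terms $a_{(-l-j)}u'_{(-n+j)}$ and $u'_{(-l-n-j)}a_{(j)}$ with $j\ge0$. All have image in $I_2$, except possibly $a_{(-1)}u'_{(-n)}$. That term differs from $u'_{(-n)}a_{(-1)}$ by modes $(a_{(j)}u')_{(-n-1-j)}$, and $a_{(j)}u'$ has smaller conformal weight than $u$. This proves the claim.

Transport the generators to $Y[\,\cdot\,,t]$. The hypothesis now says that the following spaces together have finite codimension in $V$:

- $a_{[-n]}V$, for generators $a$ and $n\ge2$;
- $a_{[-1]}V$, for charged generators $a$;
- $b_{[0]}V$, for $b\in V^0$.

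These are the leading terms of the relations $a\{\partial^{n-1}P_m\}V$, $a\{P_m\}V$ and $b\{1\}V$, where $|m|\le N$.

By induction on $\operatorname{wt}$, there are finitely many vectors $v_j$ such that every block satisfies $\Phi(v)=\sum f_j(v)\Phi(v_j)$. The $f_j(v)$ are polynomials in the Laurent coefficients of these $P_m$. They are holomorphic on $\Sigma_{1/N}\cup\Sigma'_{1/N}$. On $\Sigma_{1/N}$ they are holomorphic functions of $(y,\hat y)$ in the unit bidisc, by (3.3). For a flat block, the column $F=(\Phi(v_j))$ satisfies
$$D_\tau F=\Omega_1F,\qquad D_\alpha F=\Omega_2F, \tag{5.1}$$
with matrices whose entries are of the same kind.

Let $\mathcal C'$ be the space of all flat blocks on $\square_\epsilon$, where $\epsilon\le 1/N$. A local solution of (5.1) continues along every path, and $\Sigma_\epsilon\cup\Sigma'_\epsilon$ is simply connected. So elements of $\mathcal C'$ continue to flat blocks on that set. By Lemma 5.1, $\mathcal C'$ is invariant under the four generators.

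On $\ell$, at $\tau=is$ with $s\ge1$, the matrices are bounded. By Gronwall's inequality a nonzero $F$ grows and decays at most exponentially there. Proposition 4.4 then gives $\dim\mathcal C'\le d_0$.

Conversely, each $\Psi_\phi$ gives a formal solution $F=\sum F_\lambda q^{\lambda_1}y^{\lambda_2}$ of (5.1). The $F_\lambda$ lie in a fixed finite dimensional space of polynomials in $\tau,\alpha$. Put
$$\Theta=(N+1)D_\tau+D_\alpha,\qquad [\lambda]=(N+1)\lambda_1+\lambda_2,\qquad (N+1)\Omega_1+\Omega_2=\sum_{\gamma\in\Gamma}\Omega^\gamma q^{\gamma_1}y^{\gamma_2}.$$
Then
$$([\lambda]+\Theta-\Omega^0)F_\lambda=\sum_{\gamma\ne0}\Omega^\gamma F_{\lambda-\gamma}.$$
For $\rho<1$ the sum $\sum\|\Omega^\gamma\|\rho^{[\gamma]}$ is finite. So for large $\operatorname{Re}[\lambda]$, the number $\|F_\lambda\|\rho^{\operatorname{Re}[\lambda]}$ is at most the maximum of the preceding ones. Hence $F$, and with it every $\Psi_\phi(v)$, converges absolutely on $\Sigma_{1/N}$.

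By Proposition 3.4, $\mathcal P\subset\mathcal C'$, and comparing dimensions gives equality. The proof of (c) in 5.4 applies unchanged.

Finally, the leading terms of the vectors (2.2) show that $\operatorname{gr}A^+$ is a quotient of $R^+$. So $\dim R^+<\infty$ implies both hypotheses. ∎

## 6. Examples

**6.1.** Let $V$ be a $C_2$-cofinite topological $N=2$ vertex algebra, not necessarily rational. It is finitely strongly generated, and both $R^+$ and $A(V)$ are finite dimensional. Its pseudo-trace functions converge on all of $\mathbb H\times\mathbb C$, including $\alpha\in\mathbb Z+\mathbb Z\tau$. They form a Jacobi invariant space, which consists of all flat conformal blocks on the even family of elliptic supercurves of [HE].

**6.2.** Let $V$ be the simple small $N=4$ algebra of central charge $-9$. Twist it topologically, taking for $J$ the coroot of its $\mathfrak{sl}_2$. The three currents acquire conformal weights $0,1,2$, and the four odd generators acquire weights $1,1,2,2$.

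The associated variety is the nilpotent cone $\mathbb C^2/\pm1$ of $\mathfrak{sl}_2$ [AKM], so $V$ is not $C_2$-cofinite. The origin is the only point fixed by $J$, so $R^+$ is finite dimensional and Theorem 2 applies. This algebra lies outside the setting of [HE] and, being a superalgebra, outside that of [AEL].

**6.3.** Let $V$ be a simple affine vertex algebra at noncritical level whose associated variety lies in the nilpotent cone. Let $J$ be a regular integral coweight. The Cartan subalgebra meets the nilpotent cone only at $0$, so $R^+$ is finite dimensional. Theorem 2 therefore describes all flat blocks, whether or not the level is admissible.

## Appendix A. Growth of 1-point functions

In this appendix we prove that supertrace functions converge and are tempered. By Proposition 2.5 it suffices to treat a highest weight module $M$. Grade it as $M=\bigoplus_{n\ge0}M_n$, giving the generating singular vectors *level* $0$ and letting a mode of degree $\gamma$ raise the level by $[\gamma]=(N+1)\gamma_1+\gamma_2$. The operators $L_0,J_0$ are scalar on $M_0$, hence diagonalizable on $M$.

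**A.1. Lemma.** *Let $u$ be a rational word whose letters come from a fixed finite set of vectors, each of definite charge. Let $H$ be the sum of $1+|j|$ over its exponents $j$. A mode of $u$ between two levels at most $n$ is a linear combination of products containing one mode of each letter. These products pass only through levels at most $n+CH$. The absolute values of their coefficients sum to at most $(n+H+2)^{CH}$.*

*Proof.* Apply (2.1) to the first letter $b$, with $G=(x-1)^j$. We have $G^\infty_l=0$ for $l>j$ and $G^0_l=0$ for $l<0$. All coefficients are at most $(1+|j|+|l|)^{|j|}$ in absolute value.

In the first sum, $b_l$ acts last and lowers the level by at most $C(1+|j|)$. In the second sum, $b_l$ acts first and raises the level by at most $C$. So the intermediate level lies in $[0,n+C(1+|j|)]$, and only indices $|l|=O(n+1+|j|)$ contribute. Now use induction on the number of letters. ∎

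**A.2. Proposition.** *For every finite set $\mathcal A$ of vectors of definite charge there is a $K$ with the following property. For each $n\ge2$ there is a norm on $M_{\le n}$ in which every mode of every $b\in\mathcal A$, between levels at most $n$, has norm at most $n^K$.*

*Proof.* By Lemma A.1 we may assume that $\mathcal A$ is the set of generators. Order their modes so that $[\gamma]$ is nonincreasing from left to right. Write $|u|$ for the size of a monomial, and fix a norm on $M_0$. For a parameter $X\ge1$ define
$$\|w\|=\inf\Big\{\sum_j X^{|u_j|}\|w_j\|\ :\ w=\sum_j u_jw_j\Big\},$$
where $w_j\in M_0$ and the $u_j$ are sorted creation monomials of level at most $n$. There are finitely many such monomials, so this is a norm. Each of them has size $O(n)$.

The *height* of a monomial acting on $M_0$ is the highest level it passes through. A monomial passing through a negative level acts as zero and is discarded. Exchanging two adjacent modes that are out of order does not increase the height.

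By (2.4) and Lemma A.1, there is a constant $C_0\ge1$ such that the commutator term of such an exchange is a combination of monomials satisfying three conditions:

- their size is smaller by at least $1$;
- their height is greater by at most $C_0$;
- their coefficients sum in absolute value to at most $(\text{height}+2)^{C_0}$.

Thus sorting never increases the quantity $\text{height}+C_0\cdot\text{size}$.

Choose $n'=O(n)$ bounding this quantity for every monomial of level at most $n$ that is obtained by putting one generator mode in front of some $u_j$. Take $X\ge2n'^2(n'+2)^{C_0}$, larger than the norms of the neutral modes on $M_0$, and polynomially bounded in $n$. We claim that
$$\|uw_0\|\le2X^{|u|}\|w_0\|\qquad(w_0\in M_0)$$
for every monomial $u$ of level at most $n$ with $\text{height}+C_0|u|\le n'$.

A sorted monomial satisfies this without the factor $2$. Sorting $u$ takes at most $n'^2$ exchanges. By induction on size, the commutator terms contribute at most
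$$n'^2(n'+2)^{C_0}\cdot2X^{|u|-1}\|w_0\|\le X^{|u|}\|w_0\|.$$
This proves the claim. A mode of a generator $a$ therefore has norm at most $2X^{|a|}$. ∎

**A.3. Theorem.** *The supertrace function of a finitely generated stable module converges absolutely on $\Sigma_{1/N}$ and is a tempered flat block. The same holds for odd trace functions.*

*Proof.* Let $w$ be a nonzero $\mathcal A$-word of cost at most $W$ and of charge $0$; other charges give trace zero. Expand
$$t^j=\sum_{j'\ge j}c_{j,j'}(x-1)^{j'},\qquad |c_{j,j'}|\le C^{|j|+|j'|}.$$
This writes $w$ as a combination of rational words. Since $V$ has no negative conformal weights, the nonzero ones have $\sum(1+|j'|)=O(W)$. There are $e^{O(W)}$ of them, each with coefficient $e^{O(W)}$.

Apply Lemma A.1, and Proposition A.2 with $n+O(W)$ in place of $n$. In a suitable norm on $M_n$,
$$\|o(w)\|\le(n+W)^{KW}\le(W+\sqrt n)^{2KW}\le W^{2KW}e^{2K\sqrt n}.$$
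An odd automorphism $\theta$ supercommutes with the modes, so its norm is bounded by its norm on $M_0$.

Each generator has at most one mode raising the level by a given amount. The standard bound for coloured partitions then gives $\dim M_n\le Ce^{C\sqrt n}$. Hence, summing over the weights $\lambda$ of level $n$,
$$\sum_\lambda|\operatorname{str}_{1_\lambda M}o(w)|\le W^{K'W}e^{K'\sqrt n},$$
and likewise with $\theta$ inserted.

Let $(r,\sigma)$ range over a compact subset of $\Sigma_{1/N}$. There is $\delta'>0$ with $\gamma^\sigma\ge\delta'[\gamma]$ on $\Gamma$. So at level $n$,
$$|q^{\lambda_1}y^{\lambda_2}|\le e^{Ch(\tau)}e^{-2\pi\delta'n\operatorname{Im}\tau}.$$
Finally,
$$\sum_ne^{K'\sqrt n-2\pi\delta'n\operatorname{Im}\tau}\le e^{K''(1+1/\operatorname{Im}\tau)}.$$
This proves absolute convergence and (4.1). The sum is a flat block by Proposition 3.4. ∎
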